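# A short proof of the Pelloni–Smith spectral representation theorem on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelloni and Smith studied the Fokas transform of a well-posed half-line problem for $q_t+a(-i\partial_x)^nq=0$. They proved that it gives a spectral representation of the spatial operator $S$ by augmented eigenfunctions, and that it solves the problem. We derive the spectral representation from one decay estimate, applied once to $f$ and once to $Sf$, without their main lemma. We also write the transform as an interpolation formula, which reduces that lemma to a one-line computation. The solution formula then follows from a conserved quantity, for all strong $L^2$ solutions.

## 1. Introduction

The unified transform of Fokas [3] represents solutions of linear initial-boundary value problems by contour integrals. Fokas and Smith [4] introduced *augmented eigenfunctions* to give these integrals a spectral meaning on a finite interval. Pelloni and Smith [7] treated the half-line, for arbitrary order and general boundary conditions. Their main results are a spectral representation theorem (Theorem 4.3, with its variant Theorem 4.5) and a solution formula (Proposition 3.2). We use the numbering of the arXiv version.

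**The known proof.** After proving an inversion formula, [7] computes the remainder $F[Sf]-\lambda^nF[f]$ on every contour. This computation, Lemma 3.3, is the main step. It writes the transform as an inner product and applies Green's formula. It then splits the boundary term using complementary boundary forms, obtained as a limit from finite intervals, and collapses a double sum of determinants by a cofactor identity. The solution formula and both spectral theorems are deduced from this lemma.

Two facts are used in [7] without proof: that the characteristic determinant is not identically zero, and that the determinant quotients in the transform are bounded at infinity.

I know of no other proof of the general half-line theorem. The survey [8] works out third-order examples and quotes the general result. Later papers treat finite intervals and networks [1], and further examples [9].

**What is new.**

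1. *The spectral theorems do not need Lemma 3.3.* The estimate behind the inversion formula uses no boundary condition, so it applies to $Sf$ as well as to $f$. Subtracting disposes of the remainder without computing it. Section 3 is the whole proof, including the two facts above.
2. *The transform is interpolation of the Fourier transform in a fixed space of polynomials.* Lemma 3.3 then says only that interpolation reproduces that space.
3. *The solution formula holds because a certain integral is constant in time.* This argument needs no time regularity of the boundary values, so it covers all strong $L^2$ solutions.

**What is borrowed.** We prove inversion by Jordan's lemma and Fourier inversion, as in [7]. The cancellation of a common entire integrand over all the contours also comes from [7]. Smith [8] points out that the augmented eigenvalue relation merely defines the remainder. Normalising boundary forms by their orders goes back to Birkhoff [2]. The resulting Vandermonde matrix appears in [5] for conditions that prescribe individual derivatives. The conserved quantity is an instance of Holmgren's duality method.

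The proofs use no result from these papers.

## 2. Setting and statements

### The operator

Let $n\ge2$ and $a\ne0$, with $a=\pm i$ if $n$ is odd and $\operatorname{Re}a\ge0$ if $n$ is even. Put
$$
N=\begin{cases}n/2,& n\text{ even},\\ (n\pm1)/2,& n\text{ odd},\ a=\pm i,\end{cases}
\qquad m=n-N,\qquad \alpha=e^{2\pi i/n}.
$$
These restrictions on $a$ and $N$ are the well-posedness conditions of [7].

Let $C$ be the space of restrictions to $[0,\infty)$ of functions in $C_c^\infty(\mathbb R)$, and let $L=(-i\,d/dx)^n$. A *boundary form* is a real linear combination of the functionals $f\mapsto f^{(r)}(0)$, $0\le r<n$. Given independent boundary forms $B_1,\dots,B_N$, put
$$
\Phi=\{f\in C: B_1f=\dots=B_Nf=0\},\qquad S=L|_\Phi .
$$
Up to a constant factor, the boundary term in integration by parts is
$$
\beta(f,g)=\sum_{r=0}^{n-1}(-1)^rf^{(n-1-r)}(0)\,g^{(r)}(0).
$$
*Adjoint forms* are independent boundary forms $B_1^\star,\dots,B_m^\star$ whose common kernel consists of the smooth $g$ with $\beta(f,g)=0$ for all $f\in\Phi$. The usual complex conjugation plays no role, since the coefficients are real.

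The polynomials $p_j(\lambda)=B_j^\star(e^{-i\lambda x})$ are independent and have degree less than $n$. Put
$$
V=\operatorname{span}(p_1,\dots,p_m),\qquad \Delta(z)=\det\big(p_j(\alpha^{l-1}z)\big)_{l,j=1}^m .
$$
The Lemma in Section 3 shows that $\Delta\not\equiv0$. Fix $\rho>0$ such that all zeros of $\Delta$ lie in $|z|<\rho$.

### The contours

With $\theta=\arg a\in[-\pi/2,\pi/2]$, the components of $\{|\lambda|>\rho,\ \operatorname{Re}(a\lambda^n)<0\}$ are
$$
D_k=\{|\lambda|>\rho,\ |n\arg\lambda+\theta-(2k-1)\pi|<\pi/2\},\qquad 1\le k\le n.
$$
Multiplication by $\alpha$ carries each to the next. The first $N$ lie in the upper half-plane and the other $m$ in the lower half-plane. The formula also shows that if
$$
n\text{ is odd and }a=-i,\quad\text{or}\quad n\text{ is even and }\operatorname{Re}a>0, \tag{$*$}
$$
then $\operatorname{Im}\lambda\ge\kappa|\lambda|$ on $\overline{D_1},\dots,\overline{D_N}$ for some $\kappa>0$.

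Fix $\delta>0$ and let $D_0=\{\operatorname{Im}\lambda>0,\ |\lambda|>\delta\}$. The contours of [7] are
$$
\Gamma_0=\partial D_0,\qquad \Gamma_k=-\partial D_k\quad(1\le k\le N),
$$
where $\partial$ denotes the positively oriented boundary. Their disjoint union is $\Gamma$.

### The transform

Write
$$
F_0[f](\lambda)=\hat f(\lambda)=\frac1{2\pi}\int_0^\infty e^{-i\lambda x}f(x)\,dx .
$$
Fix $1\le k\le N$. For $\lambda\in\overline{D_k}$ and $1\le l\le m$, the point $\mu_l=\alpha^{N+l-k}\lambda$ lies in $\overline{D_{N+l}}$. Thus
$$
\operatorname{Im}\mu_l\le0,\qquad \mu_l^n=\lambda^n. \tag{1}
$$
Define $F_k[f](\lambda)$ to be *the value at $\lambda$ of the polynomial in $V$ that interpolates $\hat f$ at $\mu_1,\dots,\mu_m$*. That is,
$$
F_k[f](\lambda)=\sum_{l=1}^m c_l(\lambda)\,\hat f(\mu_l), \tag{2}
$$
where the weights $c_l$, which also depend on $k$, are determined by
$$
\sum_{l=1}^m c_l(\lambda)\,p(\mu_l)=p(\lambda)\qquad\text{for all }p\in V. \tag{3}
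$$
In the basis $p_j$, this system has determinant $\Delta(\mu_1)$. Hence the $c_l$ are rational functions with no poles in $|\lambda|\ge\rho$. We write $F[f]$ for the function on $\Gamma$ that equals $F_k[f]$ on $\Gamma_k$.

This is exactly the transform of [7, Definition 2.3], which is (2) with (3) solved by Cramer's rule. Indeed, the matrix $X^{lj}$ there arises from $(p_j(\mu_l))$ by deleting row $l$ and column $j$ and listing the others cyclically. The reordering has sign $(-1)^{m(l+j)}$, so the factor $(-1)^{(m-1)(l+j)}\det X^{lj}$ in that definition is the $(l,j)$ cofactor.

### The theorems

For every $f\in C$ and $0\le k\le N$, define the remainder by
$$
R_k[f](\lambda)=F_k[Lf](\lambda)-\lambda^nF_k[f](\lambda). \tag{4}
$$
For each $\lambda$, both $F_k[\cdot](\lambda)$ and $R_k[\cdot](\lambda)$ are continuous linear functionals on $C$.

Definitions 1.1–1.4 of [7] ask for the following properties, for all $f\in\Phi$ and $x>0$.

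- *Completeness:* $F[f]=0$ implies $f=0$.
- *Type II representation on $\Gamma_k$:* $\int_{\Gamma_k}e^{i\lambda x}\lambda^{-n}R_k[f]\,d\lambda=0$, and $\int_{\Gamma_k}e^{i\lambda x}F_k[f]\,d\lambda$ converges.
- *Type I representation on $\Gamma_k$:* $\int_{\Gamma_k}e^{i\lambda x}R_k[f]\,d\lambda=0$, and $\int_{\Gamma_k}e^{i\lambda x}F_k[Sf]\,d\lambda$ converges.

The diagonalisation identities displayed in those definitions follow by integrating (4). Theorem 4.3 of [7] asserts completeness and a type II representation on $\Gamma$. Theorem 4.5 asserts that, under $(*)$, the representation on $\Gamma_1\cup\dots\cup\Gamma_N$ is also of type I. Both are contained in the next theorem, in which (a) gives completeness.

**Theorem A (spectral representation).** *Let $f\in C$ and $x>0$. The integrals below converge at each end of each contour, locally uniformly in $x$.*

*(a) We have*
$$
\int_{\Gamma_0}e^{i\lambda x}F_0[f]\,d\lambda=f(x),\qquad \int_{\Gamma_k}e^{i\lambda x}F_k[f]\,d\lambda=0\quad(1\le k\le N).
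$$

*(b) For $0\le k\le N$,*
$$
\int_{\Gamma_k}e^{i\lambda x}\lambda^{-n}R_k[f]\,d\lambda=0 .
$$

*(c) Under $(*)$, for $1\le k\le N$,*
$$
\int_{\Gamma_k}e^{i\lambda x}F_k[Lf]\,d\lambda=\int_{\Gamma_k}e^{i\lambda x}R_k[f]\,d\lambda=0 .
$$

The second theorem contains Lemma 3.3 and Proposition 3.2 of [7].

**Theorem B (remainder and solution formula).** *Let $f\in\Phi$.*

*(a) The remainders $R_0[f],\dots,R_N[f]$ all equal one polynomial $P_f$ of degree less than $n$.*

*(b) Let $q\in C^1([0,T];L^2(0,\infty))$ and $q(0)=f$. Suppose that, for every $t$,*
$$
q(t)\in H^n(0,\infty),\qquad B_1q(t)=\dots=B_Nq(t)=0,\qquad \partial_tq(t)+aLq(t)=0 .
$$
*Then, for all $x>0$ and $0\le t\le T$,*
$$
q(x,t)=\int_\Gamma e^{i\lambda x-a\lambda^nt}F[f](\lambda)\,d\lambda, \tag{5}
$$
*and the integral converges at each end of each contour.*

The solutions in (b) include those considered in [7] and those of Schwartz class. As in [7], the statement represents a given solution. Existence, which [7] quotes from other work, is not part of it.

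## 3. Proof of Theorem A

Call a function $g$ *small on $D_k$* if it is holomorphic near $\overline{D_k}$ and, for some constant $\gamma$,
$$
g(\lambda)=\gamma/\lambda+O(\lambda^{-2})\qquad\text{as }\lambda\to\infty\text{ in }\overline{D_k}.
$$
For such $g$, $0\le k\le N$ and $x>0$,
$$
\int_{\Gamma_k}e^{i\lambda x}g(\lambda)\,d\lambda=0. \tag{6}
$$
The integral converges, locally uniformly in $x$, by exponential decay on non-real rays and by Dirichlet's test on real rays. Its value is zero by Cauchy's theorem and Jordan's lemma.

**Lemma.** *We have $\Delta\not\equiv0$. For every $f\in C$ and $1\le k\le N$, the function $F_k[f]$ is small on $D_k$.*

*Proof.* Choose a basis of $V$ consisting of monic polynomials of distinct degrees $d_1,\dots,d_m$. Write (3) in this basis and divide the $j$th equation by $\mu_1^{d_j}$. As $\lambda\to\infty$, the right sides have finite limits and the matrix tends to $(\alpha^{(l-1)d_j})_{j,l}$. This is a Vandermonde matrix, and its nodes $\alpha^{d_j}$ are distinct because $0\le d_j<n$.

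So the system is nonsingular for large $\lambda$, which gives $\Delta\not\equiv0$. Moreover, the rational functions $c_l$ have finite limits at infinity, so $c_l(\lambda)=c_l(\infty)+O(\lambda^{-1})$.

The function $\hat f$ is entire, and two integrations by parts give
$$
\hat f(\mu)=\frac{f(0)}{2\pi i\mu}+O(\mu^{-2})\qquad(\operatorname{Im}\mu\le0). \tag{7}
$$
By (1), we may insert this in (2). ∎

*Proof of Theorem A.* Let $1\le k\le N$. By the Lemma, applied to $f$ and to $Lf$, both $F_k[f]$ and $F_k[Lf]$ are small on $D_k$. Hence so is
$$
\lambda^{-n}R_k[f]=\lambda^{-n}F_k[Lf]-F_k[f].
$$
Now (6) gives (a) and (b) for this $k$.

Under $(*)$ we have $|e^{i\lambda x}|\le e^{-\kappa x|\lambda|}$ on $\overline{D_k}$, where $F_k[Lf]$ and $R_k[f]$ are holomorphic and of polynomial growth. Cauchy's theorem gives (c).

Now let $k=0$. Since $\hat f$ is entire, we may replace $\Gamma_0$ by $\mathbb R$ in (a). The integral converges by (7) and Dirichlet's test, and it equals $f(x)$ by Fourier inversion. Finally, integration by parts gives
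$$
\widehat{Lf}(\lambda)-\lambda^n\hat f(\lambda)=P_f(\lambda),\qquad P_f(\lambda):=-\frac{(-i)^n}{2\pi}\,\beta(f,e^{-i\lambda x}). \tag{8}
$$
Thus $R_0[f]=P_f$ is a polynomial of degree less than $n$. So $\lambda^{-n}R_0[f]$ is small on $D_0$, and (6) gives (b). ∎

## 4. Proof of Theorem B

**Part (a).** For $f\in\Phi$, the functional $\beta(f,\cdot)$ vanishes on the common kernel of the $B_j^\star$, so it is a linear combination of them. Hence $P_f\in V$. By (1), (2), (8) and (3), for $k\ge1$,
$$
R_k[f](\lambda)=\sum_l c_l(\lambda)\big(\widehat{Lf}(\mu_l)-\mu_l^n\hat f(\mu_l)\big)=\sum_l c_l(\lambda)P_f(\mu_l)=P_f(\lambda).
$$
The case $k=0$ is (8).

**Part (b).** Since $\hat f$ is entire, we may replace $\Gamma_0$ by $\mathbb R$ in (5), and we do so throughout. After cancelling oppositely oriented real rays, $\Gamma$ is then the oriented boundary of
$$
E=\{\operatorname{Im}\lambda>0\}\setminus(\overline{D_1}\cup\dots\cup\overline{D_N}).
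$$
The function $e^{-a\lambda^n\tau}$ is bounded on $E\cup\Gamma$, uniformly for $0\le\tau\le T$.

Fix $t$ and $\varphi\in C_c^\infty(0,\infty)$. The function $\tilde\varphi(\lambda)=\int e^{i\lambda x}\varphi(x)\,dx$ is entire and decays faster than any power in $\operatorname{Im}\lambda\ge0$. Put
$$
J(s)=\int_\Gamma\tilde\varphi(\lambda)\,e^{-a\lambda^n(t-s)}F[q(s)](\lambda)\,d\lambda,\qquad 0\le s\le t.
$$
The differential equation, part (a) and Cauchy's theorem give
$$
J'(s)=-a\int_{\partial E}\tilde\varphi(\lambda)\,e^{-a\lambda^n(t-s)}P_{q(s)}(\lambda)\,d\lambda=0.
$$
By Theorem A(a), $J(t)$ is the integral of $\varphi$ against the left side of (5). By Fubini's theorem, $J(0)$ is the integral of $\varphi$ against the right side. Both sides are continuous in $x>0$ and $\varphi$ is arbitrary, so (5) follows.

It remains to justify two routine points used in this argument.

*Convergence of (5).* Put $h(\lambda)=i\lambda x-a\lambda^nt$. On non-real rays, $e^h$ decays exponentially. On real rays $|e^h|\le1$, so by the Lemma and (7) only $\int e^h\,d\lambda/\lambda$ needs attention. Write
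$$
e^h/\lambda=(e^h)'\,w,\qquad w=(i\lambda x-na\lambda^nt)^{-1}.
$$
For fixed $t\ge0$ we have $w=O(\lambda^{-1})$ and $w'=O(\lambda^{-2})$, locally uniformly in $x>0$. One integration by parts shows that (5) converges at each end, locally uniformly in $x$. This gives continuity of the right side and justifies the evaluation of $J(0)$.

*Passage from $C$ to $L^2$.* This is needed only for solutions more general than those of [7]. For $u\in L^2$, Plancherel's theorem controls $\hat u$ on $\mathbb R$. Below $\mathbb R$, Cauchy–Schwarz gives $|\hat u(\mu)|\le\|u\|_2|\operatorname{Im}\mu|^{-1/2}$. This majorant is bounded on the non-real rays traced by the $\mu_l$, and integrable on the arcs. Since the $c_l$ are bounded,
$$
\int_\Gamma|F[u](\lambda)|\,\frac{|d\lambda|}{1+|\lambda|^2}\le K\|u\|_2
$$
for some constant $K$. With the rapid decay of $\tilde\varphi$, this justifies differentiating $J$. By density, it also extends the identity $\int_\Gamma\tilde\varphi\,F[u]\,d\lambda=\int\varphi u\,dx$ from $C$ to $L^2$, as needed for $J(t)$.

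Finally, $C$ is dense in $H^n$, so (8) holds for $u\in H^n$ below $\mathbb R$ and almost everywhere on $\mathbb R$. The polynomial $P_u$ depends only on $u(0),\dots,u^{(n-1)}(0)$. Hence the proof of part (a) applies unchanged to $u=q(s)$. ∎

## 5. Remarks

**Where the boundary conditions enter.** The proof of Theorem A uses only that the $c_l$ are rational and have no poles in $\rho\le|\lambda|\le\infty$. The theorem therefore holds for any such weights, which explains why no computation with boundary forms is needed to prove it.

What singles out the Fokas transform is Theorem B(a). The polynomial $P_f$ determines $(f(0),\dots,f^{(n-1)}(0))$, so the $P_f$ with $f\in\Phi$ fill the $m$-dimensional space $V$. Hence a transform of the form (2) satisfies $R_k[f]=P_f$ for all $f\in\Phi$ if and only if its weights satisfy (3).

**The class of solutions.** In [7], solutions are taken to be smooth maps from $[0,T]$ into $C$. Such a solution vanishes for all large $x$. The only characteristic lines of the equation are $t=\text{const}$, so Holmgren's uniqueness theorem [6, §8.6] forces it to vanish identically. The solution formula therefore has content only in a larger class, which is why we state it for strong $L^2$ solutions.
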